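\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hm}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sHH}{\underline{\mathrm{HH}}}
\newcommand{\stgr}{\underline{\mathrm{gr}}\,}
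\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Cx}{\mathsf{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Hochschild (co)homology of higher preprojective algebras]{Hochschild (co)homology and cyclic homology of higher preprojective algebras via the Calabi--Yau completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anundsen and Sand\o y recently computed the Hochschild (co)homology and cyclic homology of the higher preprojective algebra of a tensor product of two quiver algebras of type $\mathbb{A}$. We treat the higher preprojective algebra $\Pi$ of an arbitrary $d$-representation finite algebra $A$. We express the Hochschild homology and cohomology of $\Pi$, as graded vector spaces, through twisted Cartan matrices and the Hochschild homology of $A$ with coefficients in powers of the inverse Serre functor. This holds in every characteristic, with no assumption of homogeneity, periodicity or acyclicity. In characteristic zero we also obtain the cyclic homology, and we give closed formulas whenever $A$ is derived equivalent to a tensor product of any number of Dynkin quiver algebras and higher Auslander algebras of type $\mathbb{A}$. In particular, this settles higher type $\mathbb{A}$ for every $d$.
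\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The preprojective algebra of a Dynkin quiver typically has Hochschild homology in infinitely many degrees. Even so, the answer found by Etingof and Eu \cite{EE} in characteristic zero fits in a few lines. One would like a similar answer for the higher preprojective algebra $\Pi=\Pi_{d+1}(A)$ of any $d$-representation finite algebra $A$.

The computations we know of beyond $d=1$ concern $d=2$. In type $\mathbb{A}$, Evans and Pugh \cite{EP} treated the Coxeter numbers $4,5,6,7$, and Morigi \cite{Mor} treated the general case assuming two conjectures. Anundsen and Sand\o y \cite[Theorem 1.8]{AS} treated $A=K\mathbb{A}_n\otimes K\mathbb{A}_n$, and they also worked out $K\mathbb{D}_4\otimes K\mathbb{D}_4$. They announce sequels on type $\mathbb{A}$ with $d=2$ and on the other products of two Dynkin quivers.

The method of \cite{AS} has three ingredients:
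\begin{enumerate}[(A)]
\item a formula for the graded Euler characteristic of cyclic homology, proved when $A$ is acyclic;
\item bounds on the internal degrees of each $\HH_i(\Pi)$, proved when $A$ is homogeneous;
\item a duality between these groups, used when the Nakayama automorphism has finite order.
\end{enumerate}
One then computes $\HH_0(\Pi)$ and $\HH^0(\Pi)$ by hand and solves for the other groups. The number of unknown groups grows with $d$, so more information is needed in general.

We get this information from Keller's Calabi--Yau completion $\Gamma$ of $A$ \cite{Kel11}, a dg algebra with $\Hm_0(\Gamma)=\Pi$. We first regrade $\Pi$ by rational numbers so that (B) holds for every $A$. The bounds then force the Hochschild homologies of $\Pi$ and $\Gamma$ to agree up to a shift, except in an arithmetic progression of internal degrees. Those degrees can be computed directly.

\subsection{Our results}
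Let $A$ be $d$-representation finite with primitive idempotents $e_1,\dots,e_n$. We give $\Pi$ the preprojective grading and call its degree the \emph{weight}. Put
\[
\theta=\RHom_A(DA,A)[d],\qquad V_{i,m}=\HH_i(A,\theta^{m})\quad(m\geq1),
\]
where $\theta^m$ is the derived tensor power over $A$. Rotation of the $m$ factors defines an automorphism $t$ of $V_{i,m}$.

Let $\ell\in\mathbb{Q}$ be the number of indecomposable summands of the basic $d$-cluster tilting module, divided by $n$. For an $\ell$-homogeneous algebra this is the usual $\ell$. We call an integer $m$ \emph{critical} if $m/\ell\in\Z$.

Let $\mu$ be the Nakayama automorphism of $\Pi$ constructed in Lemma \ref{lem:gamma}. It satisfies $\mu(e_i)=e_{\pi i}$ for a permutation $\pi$. Let $f_k$ be the number of fixed points of $\pi^k$, and let $\rho_k$ be the nullity over $K$ of the \emph{twisted Cartan matrix}
\[
\bigl(\tr(\mu^{-k}\mid e_i\Pi e_j)\bigr)_{\pi^ki=i,\ \pi^kj=j}.
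\]

\begin{thm}[See Section \ref{sec:proofmain}]\label{thm:main}
Let $m\geq1$ and $k=\lfloor m/\ell\rfloor$. The following hold in any characteristic.
\begin{enumerate}[(i)]
\item If $m$ is not critical, then for all $i\in\Z$,
\[
\HH_{i+2k,m}(\Pi)\cong\coker(1-t\mid V_{i,m})\oplus\ker(1-t\mid V_{i-1,m}).
\]
\item If $m$ is critical, then $\HH_{i,m}(\Pi)$ has dimension $\rho_k$ for $i=k(d+2)-1$ and for $i=k(d+2)$. It vanishes for all other $i$.
\item For $i\geq0$ we have
\[
\HH^{i,m-1}(\Pi)\cong\HH_{d+1-i,m}(\Pi),\qquad \HH^{i,-m-1}(\Pi)\cong D\HH_{i-d-2,m}(\Pi),
\]
with one exception: if $\ell\in\Z$, then $\HH^{0,\ell-1}(\Pi)$ has dimension $f_1$. The space $\HH^{i,-1}(\Pi)$ has dimension $\rho_0$ for $i=d+1,d+2$ and vanishes otherwise.
\end{enumerate}
In characteristic zero, we have $\HC_{i+2k,m}(\Pi)\cong\ker(1-t\mid V_{i,m})$ in case (i). In case (ii), $\HC_{*,m}(\Pi)$ is concentrated in degree $k(d+2)-1$ and has dimension $\rho_k$.
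\end{thm}

In weight zero one gets the homology of $A$. This is $K^n$ in degree $0$ for $\HH_*$, and $K^n$ in each even degree $\geq0$ for $\HC_*$.

In characteristic zero the numbers $\rho_k$ can be read off from the Coxeter matrix $\Phi_A$. Let $\Theta=(-1)^{d-1}\Phi_A^{-1}$ be the action of $\theta$ on the Grothendieck group, and put
\begin{equation}\label{eq:pa}
p_m=\begin{cases}\tr\Theta^m&\text{if $m$ is not critical,}\\ (1-\ell)\tr\Theta^m&\text{if $m$ is critical,}\end{cases}
\qquad a_m=\frac1m\sum_{j=1}^m p_{\gcd(j,m)}.
\end{equation}

\begin{prop}[See Section \ref{sec:traces}]\label{prop:euler}
In characteristic zero, the Euler characteristic of $\HC_{*,m}(\Pi)$ is $a_m$ for all $m\geq1$. Hence $\rho_k=|a_m|$ when $m=k\ell\geq1$ is an integer. The sequence $(p_m)$ is periodic, and $\rho_0=-a_H$ for any period $H$.
\end{prop}

The proof uses a version of (A) in which acyclicity is weakened to finite global dimension; see Theorem \ref{thm:igusa}.

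We next compute the spaces $V_{i,m}$ for the standard families. Write $\kappa(x)=\lfloor x\rfloor+\lceil x\rceil$. Let $A(d,h)$ be the $d$-representation finite higher Auslander algebra of type $\mathbb{A}$ with $\binom{h-1}{d}$ simple modules. Thus $A(1,h)=K\mathbb{A}_{h-1}$. We attach a function $\delta$ to each of the following algebras.
\begin{itemize}
\item For $A(d,h)$, let $\delta(m)=\sum_{j=1}^d\kappa(jm/h)$.
\item For a Dynkin quiver algebra with Coxeter number $h$, take $d=1$. Choose $\delta(m)\in\{\lfloor 2m/h\rfloor,\lceil 2m/h\rceil\}$ so that $(-1)^{\delta(m)}\tr\Theta^m\geq0$.
\end{itemize}

\begin{thm}[See Section \ref{sec:closed}]\label{thm:closed}
Assume that $K$ has characteristic zero. Let $A$ be $d$-representation finite and derived equivalent to $A_1\otimes\cdots\otimes A_r$, where each $A_j$ is one of the algebras above, with data $d_j,\delta_j,\Theta_j$. Put $c=d-\sum_jd_j$ and
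\[
\iota(m)=\sum_{j=1}^r\delta_j(m)+cm+\kappa(m/\ell)-1.
\]
Then for $m\geq1$ the only possibly nonzero groups of weight $m$ are
\[
\HC_{\iota(m),m}(\Pi)\cong\HH_{\iota(m),m}(\Pi)\cong\HH_{\iota(m)+1,m}(\Pi)\cong K^{|a_m|}.
\]
Here $a_m$ is given by \eqref{eq:pa} with $\tr\Theta^m=(-1)^{cm}\prod_j\tr\Theta_j^m$.
\end{thm}

The cohomology follows from Theorem \ref{thm:main}(iii). The theorem applies with $c=0$ to every tensor product of $\ell$-homogeneous factors of these types, since such a product is $d$-representation finite \cite[Corollary 1.5]{HI}. For a single factor of higher type $\mathbb{A}$ it takes the following form, where $\varphi$ is Euler's function.

\begin{cor}[See Section \ref{sec:closed}]\label{cor:typeA}
Let $A=A(d,h)$ with $h\geq d+2$, in characteristic zero. Put $g=\gcd(m,h)$ and $b(e)=\lfloor(d+1)e/h\rfloor$. Then
\[
\iota(m)=\sum_{j=1}^{d+1}\kappa(jm/h)-1,\qquad
a_m=\frac{(-1)^d}{g}\sum_{e\mid g}\varphi(g/e)(-1)^{b(e)}\binom{e-1}{b(e)}.
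\]
\end{cor}

\begin{example}
Take $d=2$ in Corollary \ref{cor:typeA}. For $0<m\leq h$, the space $\HC_{*,m}(\Pi)$ is
\[
\begin{array}{ll}
K\text{ in degree }2&\text{if }0<m<h/3,\\
K\text{ in degree }4&\text{if }h/3<m<h/2,\\
K\text{ in degree }6&\text{if }h/2<m<2h/3,\\
K\text{ in degree }8&\text{if }2h/3<m<h,\\
K^{N}\text{ in degree }11&\text{if }m=h,
\end{array}
\]
and it is zero for $m=h/3,h/2,2h/3$. Here $N=((h-1)(h-5)+3\epsilon_2+4\epsilon_3)/6$, where $\epsilon_j$ is $1$ if $j\mid h$ and $0$ otherwise. Adding $h$ to the weight adds $12$ to the degree. This is the case studied in \cite{EP,Mor}, now for all $h$ and with no conjectural input.
\end{example}

\begin{example}
Let $A=K\mathbb{A}_{2\ell-1}^{\otimes r}$ with each factor symmetrically oriented, so that $d=r$. Then $\tr\Theta^m$ is $(2\ell-1)^r$ if $2\ell\mid m$, and is $(-1)^r$ otherwise. In weights $1,\dots,2\ell$, the nonzero cyclic homology groups have the Hilbert series
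\[
\HC_r:\ \sum_{m=1}^{\ell-1}x^m,\qquad \HC_{r+2}:\ \sum_{m=\ell+1}^{2\ell-1}x^m,\qquad
\HC_{2r+3}:\ \frac{(\ell-1)\bigl((2\ell-1)^r-(-1)^r\bigr)}{2\ell}\,x^{2\ell}.
\]
Adding $2\ell$ to the weight adds $2r+4$ to the degree. For $r=2$ this is the computation of \cite[Theorem 1.8]{AS}. The space called $X_2$ there has top weight $\ell-1$, as in the final theorem of that paper.
\end{example}

We determine only graded vector spaces, not products, and the closed formulas are proved only in characteristic zero. The concentration in a single degree in Theorem \ref{thm:closed} fails for general $A$; see Remark \ref{rem:impure}.

Several ideas come from earlier work. The weight bounds adapt \cite[Propositions 1.3 and 1.4]{AS}. The use of stable Hochschild homology and of Cartan matrices follows Eu and Schedler \cite{ES}. The shift by $2k$ and the special role of the multiples of $\ell$ were suggested by the work of Hesselholt and Madsen \cite{HM} on truncated polynomial algebras. The shape of $\delta$ was suggested by Seidel's proposed link between the spaces $V_{*,m}$ and the Floer homology of iterated monodromy \cite{Sei}, although no proof below uses that link. Lekili and Ueda \cite{LU} computed the Hochschild cohomology of Calabi--Yau completions of Dynkin quivers by matrix factorizations. The case $m=1$ of Proposition \ref{prop:pureA} is the Hochschild cohomology of $A(d,h)$, computed in \cite{SSW}.

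Section \ref{sec:prelim} collects background, and Section \ref{sec:euler} proves the formula for the Euler characteristic. Theorem \ref{thm:main} is proved in Section \ref{sec:CY} and Proposition \ref{prop:euler} in Section \ref{sec:traces}. Section \ref{sec:comp} contains the explicit computations.

\subsection{Conventions and notation}
The field $K$ is algebraically closed, $D=\Hom_K(-,K)$, and modules are right modules. Complexes are indexed homologically. Graded shifts are given by $M\langle j\rangle_i=M_{i-j}$. In $\HH_{i,m}$, $\HH^{i,m}$ and $\HC_{i,m}$ the second index is the weight. The bimodule ${}_\alpha\Lambda$ is $\Lambda$ with its left action twisted by an automorphism $\alpha$. The $d$-representation finite algebra $A$ is basic and connected, with $d\geq1$, and $A\neq K$ unless we say otherwise.

\section{Preliminaries}\label{sec:prelim}

We recall the relation between Hochschild and cyclic homology, some facts on algebras of finite global dimension, and the properties of $d$-representation finite algebras that we need.

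\subsection{Hochschild and cyclic homology}
For a dg algebra $\Lambda$ and a dg bimodule $M$, we write $\HH_i(\Lambda,M)=\Hm_i(M\Lt_{\Lambda^e}\Lambda)$. Suppose that $K$ has characteristic zero, and that $\Lambda$ lies in non-negative degrees and has an additional $\mathbb{N}$-grading. Then for $m\geq1$ there are exact sequences
\begin{equation}\label{eq:connes}
0\to\HC_{i-1,m}(\Lambda)\to\HH_{i,m}(\Lambda)\to\HC_{i,m}(\Lambda)\to0;
\end{equation}
see \cite[Theorem 4.1.13]{Lod}, and \cite{Goo} for dg algebras. So the dimensions of the spaces $\HH_{i,m}$ determine those of the spaces $\HC_{i,m}$.

\subsection{Algebras of finite global dimension}
Let $B$ be a basic finite dimensional algebra of finite global dimension, with primitive idempotents $e_i$ and Cartan matrix $C_B=(\dim e_iBe_j)$. The complex $B^!=\RHom_{B^e}(B,B^e)\cong\RHom_B(DB,B)$ is inverse to $DB$ under $\Lt_B$. For $X\in\Db(\modu B^e)$, define a matrix $[X]$ by the relation $[e_iX]=\sum_j[X]_{ij}[e_jB]$ in the Grothendieck group.

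\begin{lem}\label{lem:smooth}
Let $X\in\Db(\modu B^e)$.
\begin{enumerate}[(i)]
\item We have $\sum_i(-1)^i\dim\HH_i(B,X)=\tr[X]$.
\item If $X$ is invertible, then $D\HH_i(B,X)\cong\HH_{-i}(B,X^{-1})$.
\item If an automorphism $\alpha$ permutes the $e_i$, then $\HH_*(B,{}_\alpha B)$ is concentrated in degree $0$. The $e_i$ fixed by $\alpha$ form a basis of it.
\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (i) are additive, and both equal $\dim e_jBe_i$ for $X=Be_i\otimes e_jB$. For (ii), use $DX\cong X^{-1}\Lt_BDB$ to get
\[
D(X\Lt_{B^e}B)\cong\RHom_{B^e}(B,DX)\cong(DX\Lt_BB^!)\Lt_{B^e}B\cong X^{-1}\Lt_{B^e}B.
\]
In (iii), both ${}_\alpha B$ and its inverse are bimodules, so (ii) gives the concentration. By (i), the dimension is the number of fixed $e_i$. These are linearly independent, as one sees by reducing modulo $\rad B$.
\end{proof}

Now let $X$ be a bounded complex of finitely generated projective bimodules in non-negative degrees, and let $T=T_BX$ be its tensor algebra. There is a standard exact sequence
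\begin{equation}\label{eq:tensor}
0\to T\otimes_BX\otimes_BT\to T\otimes_BT\to T\to0.
\end{equation}
Put $W_j(X)=X^{\otimes_Bj}\otimes_{B^e}B$. Let $t$ move the last factor to the front, with the Koszul sign, so that $t^j=1$. By \eqref{eq:tensor}, the part of $\HH_*(T)$ of tensor length $j\geq1$ is the homology of the cone of $1-t$ on $W_j(X)$. In characteristic zero, \eqref{eq:connes} then shows that the corresponding part of $\HC_*(T)$ is isomorphic to the invariants $\Hm_*(W_j(X))^t$.

\subsection{$d$-representation finite algebras}
We represent $\theta=A^![d]$ by the shifted dual of the minimal bimodule resolution of $A$. This is a complex of projective bimodules in degrees $0,\dots,d$. For $X\in\Db(\modu A)$ and $m\in\Z$, write $X(m)=X\Lt_A\theta^m$. The Serre functor is then $X\mapsto X(-1)[d]$. Let $\U=\add\{A(m)\mid m\in\Z\}$.

We use the following facts from \cite{Iya}, \cite{HI} and \cite[Sections 2 and 3]{IO13}.
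\begin{enumerate}[(F1)]
\item We have $\U[d]=\U$, and $\Hom(X,Y[i])=0$ for $X,Y\in\U$ unless $d\mid i$.
\item For $m<0$, the homology of $A(m)$ lies in degrees $\leq-d$. In particular, the objects $e_iA(m)$ are pairwise non-isomorphic.
\item There are a permutation $\pi$ and integers $\ell_i\geq1$ with $e_iA(\ell_i)\cong e_{\pi i}A[d]$. The average of the $\ell_i$ is $\ell$.
\item The algebra $\Pi=T_A\Hm_0(\theta)$ is finite dimensional and selfinjective.
\end{enumerate}
Write $M^\vee=\Hom_{\Pi^e}(M,\Pi^e)$. We also use the following theorem of Amiot and Oppermann \cite[Theorem 1.2]{AO}, which builds on \cite{Dug}.
\begin{enumerate}[(F1)]\setcounter{enumi}{4}
\item We have $\Omega^{d+2}_{\Pi^e}\Pi\cong\Pi^\vee\langle1\rangle$ in the stable category of graded bimodules. Consequently, $\langle1\rangle[d+1]$ is a Serre functor of the stable category $\stgr\Pi$.
\end{enumerate}

\section{The graded Euler characteristic without acyclicity}\label{sec:euler}

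For a semisimple degree zero part, the formula of this section is due to Igusa \cite{Igu} and to Etingof and Ginzburg \cite{EG}. For an acyclic one it is \cite[Theorem 1.2]{AS}. We assume here that $K$ has characteristic zero.

\begin{thm}\label{thm:igusa}
Let $\Lambda$ be a locally finite dimensional $\mathbb{N}$-graded algebra such that $B=\Lambda_0$ is basic and has finite global dimension. Let $C_\Lambda(x)=(\sum_m\dim(e_i\Lambda_me_j)x^m)_{i,j}$, and write
\[
\log\frac{\det C_\Lambda(x)}{\det C_B}=\sum_{m\geq1}\frac{p_m}{m}x^m.
\]
Then for $m\geq1$ the space $\HC_{*,m}(\Lambda)$ is finite dimensional, with Euler characteristic $\frac1m\sum_{e\mid m}\varphi(m/e)p_e$.
\end{thm}
\begin{proof}
We first construct a quasi-isomorphism $(T_BX,\partial)\to\Lambda$ of weight graded dg algebras. Here $X=\bigoplus_{w\geq1}X_w$, each $X_w$ is a bounded complex of finitely generated projective bimodules, and $\partial$ is the differential of $X$ plus terms of tensor length $\geq2$.

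Suppose that $X_1,\dots,X_{w-1}$ give a quasi-isomorphism in weights below $w$. The cone of this map in weight $w$ is a bounded complex of finite dimensional bimodules. Let $X_w$ be a bounded projective resolution of that cone. The two components of the map from $X_w$ to the cone extend $\partial$ and the map to $\Lambda$. The extended map is a quasi-isomorphism in weight $w$ as well.

Put $Y(x)=\sum_w[X_w]x^w$. Taking Euler characteristics gives $C_\Lambda(x)=(1-Y(x))^{-1}C_B$.

Now filter the Connes complex of $(T_BX,\partial)$ by tensor length. In each weight the filtration is finite. In positive weights, the first page of the spectral sequence is $\bigoplus_{j\geq1}\Hm_*(W_j(X))^t$, which is finite dimensional in each weight. So the generating series of the Euler characteristics is
\[
\sum_{j\geq1}\frac1j\sum_{s=1}^j\operatorname{str}(t^s\mid W_j(X)),
\]
where the supertrace is taken weight by weight.

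Choose homogeneous generators $v$ for the indecomposable summands of the terms of $X$, and choose bases of the spaces $e_iBe_{i'}$. Then $W_j(X)$ has a basis of closed words $v_1b_1\cdots v_jb_j$, which $t$ permutes up to sign.

Let $g=\gcd(s,j)$ and $r=j/g$. The words fixed by $t^s$ are the powers $y^r$ of closed words $y$ of length $g$. On $y^r$, the operator $t^s$ permutes the copies of $y$ by an $r$-cycle. So this word contributes the sign $(-1)^{|y|(r-1)}(-1)^{|y|r}=(-1)^{|y|}$. By Lemma \ref{lem:smooth}(i), the supertrace is therefore $\tr(Y(x^r)^g)$.

There are $\varphi(r)$ values of $s$ with the given $g$. Hence the generating series is
\[
\sum_{r,g\geq1}\frac{\varphi(r)}{rg}\tr(Y(x^r)^g)
=\sum_{r\geq1}\frac{\varphi(r)}{r}\log\frac{\det C_\Lambda(x^r)}{\det C_B}.
\]
The theorem follows by taking the coefficient of $x^m$.
\end{proof}

\section{On Calabi--Yau completions, bimodule resolutions, and stable Hochschild (co)homology}\label{sec:CY}

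In this section the characteristic is arbitrary. We introduce the rational grading, describe the bimodule resolution of $\Pi$ through the Calabi--Yau completion, and then treat the non-critical and the critical weights in turn.

\subsection{A rational grading}

\begin{lem}\label{lem:height}
There is a function $\lambda$ from the indecomposable objects of $\U$ to $\mathbb{Q}$ such that $\lambda(X(1))=\lambda(X)+1$ and $\lambda(X[d])=\lambda(X)+\ell$, and such that
\[
\Hom(X,Y)\neq0\quad\Longrightarrow\quad0\leq\lambda(Y)-\lambda(X)\leq\ell-1.
\]
\end{lem}
\begin{proof}
Put $v(e_iA(m))=m$. By (F2), $\Hom(X,Y)\neq0$ implies $v(X)\leq v(Y)$. Let $N$ be the order of $\pi$. By (F3), we have $X[Nd]\cong X(s_X)$ for an integer $s_X$ that is unchanged when $X$ is replaced by $X(1)$.

If $\Hom(X,Y)\neq0$, then applying $[jNd]$ gives $v(X)+js_X\leq v(Y)+js_Y$ for all $j\in\Z$. Hence $s_X=s_Y$. Since $A$ is connected, $s_X$ is constant, and averaging over the $e_iA$ shows that its value is $N\ell$. Define
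\[
\lambda(X)=\frac1N\sum_{j=0}^{N-1}\bigl(v(X[jd])-j\ell\bigr).
\]
The two equalities and the lower bound follow at once. The upper bound is the lower bound applied to $\Hom(Y,X(-1)[d])\cong D\Hom(X,Y)$.
\end{proof}

For a weight graded bimodule $M$, we say that $e_iM_me_j$ has \emph{height} $m+\lambda(e_iA)-\lambda(e_jA)$. Height is a $\mathbb{Q}$-grading, and it is compatible with products, tensor products and duals. On $M\otimes_{\Pi^e}M'$ and on $\Hom_{\Pi^e}(M,M')$ it coincides with weight.

Since $e_i\Pi_me_j=\Hom(e_jA,e_iA(m))$, Lemma \ref{lem:height} shows that $\Pi$ lies in heights $[0,\ell-1]$. For the rest of this section, bimodules are graded by height and $\langle c\rangle$ is allowed for any $c\in\mathbb{Q}$.

\subsection{The bimodule resolution}
Let $\Gamma=T_A\theta$, with $\theta$ in weight $1$. Then $\Hm_0(\Gamma)=\Pi$. For Dynkin quivers, a description of the homology as in the next lemma appears in \cite{Her}.

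\begin{lem}\label{lem:gamma}
There are a class $u\in\Hm_d(\Gamma)$ of height $\ell$ and a height preserving automorphism $\mu$ of $\Pi$, with $\mu(e_i)=e_{\pi i}$, such that
\[
\Hm_*(\Gamma)=\bigoplus_{k\geq0}u^k\Pi,\qquad xu=u\mu(x)\quad(x\in\Pi).
\]
Multiplication by $u$ gives a quasi-isomorphism $\Gamma[d]\to\tau_{\geq d}\Gamma$ of right dg modules.
\end{lem}
\begin{proof}
The isomorphism in (F3) is a class $u_i\in e_i\Hm_d(\Gamma_{\ell_i})e_{\pi i}$, and it has height $\ell$ by Lemma \ref{lem:height}. Put $u=\sum_iu_i$. For $m\geq0$, left multiplication by a cycle representing $u_i$ is a quasi-isomorphism $e_{\pi i}\Gamma_m[d]\to e_i\Gamma_{m+\ell_i}$.

For $0\leq m<\ell_i$, the complex $e_i\Gamma_m\cong e_{\pi i}A(m-\ell_i)[d]$ has homology only in degree $0$, by (F2). Together with (F1), this proves the last assertion and shows that $\Hm_{kd}(\Gamma)$ is a free right $\Pi$-module on $u^k$.

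The equation $xu=u\mu(x)$ therefore defines a height preserving algebra endomorphism $\mu$, with $\mu(e_i)=e_{\pi i}$. For $0\neq x\in e_i\Pi_me_j$, the product $xu$ is the composite of the isomorphism $u_j$ with the nonzero morphism $x(\ell_j)$. So $\mu$ is injective, and hence bijective.
\end{proof}

Put $J=\Hm_d(\Gamma)\cong{}_\mu\Pi\langle\ell\rangle$. Its tensor powers $J^k\cong{}_{\mu^k}\Pi\langle k\ell\rangle$ are defined for all $k\in\Z$, and $\Hm_{kd}(\Gamma)=J^k$ for $k\geq0$.

\begin{prop}\label{prop:res}
The object $\Pi\Lt_\Gamma\Pi$ is represented by a complex $P$ of projective bimodules such that
\[
0\to J\to P_{d+1}\to\cdots\to P_0\to\Pi\to0
\]
is the beginning of the minimal resolution of $\Pi$. Moreover,
\[
D\Pi\cong J^{-1}\langle1\rangle,\qquad P_\bullet^\vee\cong P_{d+1-\bullet}\langle-1\rangle,
\]
and every $P_r$ is generated in heights $[0,1]$.
\end{prop}
\begin{proof}
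By \eqref{eq:tensor}, $\Pi\Lt_\Gamma\Pi$ is the cone of a map $\Pi\otimes_A\theta\otimes_A\Pi\to\Pi\Lt_A\Pi$. Both terms are represented by complexes of finitely generated projective bimodules in degrees $0,\dots,d$. Let $P$ be the cone, with its contractible summands removed.

Consider the triangle
\[
(\tau_{\geq d}\Gamma)\Lt_\Gamma\Pi\to\Pi\to\Pi\Lt_\Gamma\Pi\to.
\]
By Lemma \ref{lem:gamma}, the first term has homology only in degree $d$. That homology is $J\otimes_\Pi\Pi=J$. This gives the exact sequence.

Invertible bimodules are indecomposable and non-projective, because $\Pi$ is connected and not semisimple. Hence $J\subseteq\rad P_{d+1}$, and the resolution is minimal. Recall that $\Pi^\vee$ is inverse to $D\Pi$, since $D(\Pi^\vee)\cong D\Pi\otimes_\Pi D\Pi$. So the stable isomorphism in (F5) is an isomorphism $J\cong\Pi^\vee\langle1\rangle$. This gives the formula for $D\Pi$, and shows that $\mu$ is a Nakayama automorphism.

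Applying the exact duality $(-)^\vee$ to the sequence gives the beginning of the minimal resolution of $J^\vee\cong\Pi\langle-1\rangle$. This proves the self-duality of $P$. Finally, the generators of $P_r$ have height $\geq0$ by minimality, and so they have height $\leq1$ by self-duality.
\end{proof}

For a $\Pi$-bimodule $M$, put $\Cx(M)=P\otimes_{\Pi^e}M$. This complex lies in degrees $0,\dots,d+1$ and computes $\HH_*(\Gamma,M)$.

\begin{lem}\label{lem:ends}
Let $\alpha$ be a height preserving automorphism of $\Pi$ that permutes the $e_i$, and let $M={}_\alpha\Pi\langle c\rangle$. Then $\Cx(M)$ lies in weights $[c,c+\ell]$, and the following hold.
\begin{enumerate}[(i)]
\item In weight $c$, its homology is concentrated in degree $0$. The $e_i$ fixed by $\alpha$ form a basis of it.
\item In weight $c+\ell$, its homology is concentrated in degree $d+1$. The dimension is the number of $e_i$ fixed by $\alpha\mu$.
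\end{enumerate}
Moreover, the height zero part $B$ of $\Pi$ has finite global dimension.
\end{lem}
\begin{proof}
The bound holds because $M$ lies in heights $[c,c+\ell-1]$ and $P$ is generated in heights $[0,1]$. Since $J$ lies in positive heights, the height zero part of $P$ is a finite projective bimodule resolution of $B$. So $B$ has finite global dimension, and the weight $c$ part of $\Cx(M)$ computes $\HH_*(B,{}_\alpha B)$. Thus (i) follows from Lemma \ref{lem:smooth}(iii).

We have $DM\cong M^{-1}\otimes_\Pi D\Pi$. By Proposition \ref{prop:res}, this gives
\[
D(\Cx(M)_\bullet)\cong\Hom_{\Pi^e}(P_\bullet,DM)\cong\Cx(M^{-1}\otimes_\Pi J^{-1})_{d+1-\bullet}.
\]
So (ii) follows from (i).
\end{proof}

Splicing the complexes $P\otimes_\Pi J^k$ for $k\in\Z$ gives the minimal complete resolution $\mathbf P$ of $\Pi$, with $\mathbf P_{k(d+2)+r}=P_r\otimes_\Pi J^k$ for $0\leq r\leq d+1$. Stable Hochschild homology and cohomology are
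\[
\sHH_i(\Pi)=\Hm_i(\mathbf P\otimes_{\Pi^e}\Pi),\qquad\sHH^i(\Pi)=\Hm^i\Hom_{\Pi^e}(\mathbf P,\Pi).
\]
The complex $\mathbf P\otimes_{\Pi^e}\Pi$ consists of blocks $\Cx(J^k)$. The $k$th block begins in degree $k(d+2)$ and lies in weights $[k\ell,(k+1)\ell]$. In particular, $\sHH_{i,m}(\Pi)=\HH_{i,m}(\Pi)$ for $m>0$ and all $i\in\Z$.

\subsection{Non-critical weights}
For later use we allow twisted coefficients. Let $R=K[z^{\pm1}]$, and let $L$ be an $R$-module. For a bimodule $M$ over $\Gamma$ or $\Pi$, let $M^L=M\otimes_KL$, with
\[
x(y\otimes v)x'=xyx'\otimes z^wv\qquad\text{for $x'$ of weight $w$.}
\]
By \eqref{eq:tensor}, $\HH_*(\Gamma,\Gamma^L)_m$ is the homology of the cone of $z-t$ on $W_m(\theta)\otimes L$ when $m\geq1$. Taking $L=K_\zeta:=R/(z-\zeta)$ with $\zeta\in K^\times$, and then $L=R$, we get
\begin{align}
\HH_i(\Gamma,\Gamma^{K_\zeta})_m&\cong\coker(\zeta-t\mid V_{i,m})\oplus\ker(\zeta-t\mid V_{i-1,m}),\label{eq:zeta}\\
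\HH_i(\Gamma,\Gamma^R)_m&\cong V_{i,m}.\label{eq:R}
\end{align}
The truncations of $\Gamma^L$ give a spectral sequence
\begin{equation}\label{eq:ss}
E^2_{r,kd}=\Hm_r\bigl(\Cx((J^k)^L)\bigr)\ \Longrightarrow\ \HH_{r+kd}(\Gamma,\Gamma^L)\qquad(k\geq0).
\end{equation}
It converges because $\Gamma$ is bounded in each weight.

\begin{prop}\label{prop:noncrit}
If $k\geq0$ and $k\ell<m<(k+1)\ell$, then
\[
\HH_{i+2k}(\Pi,\Pi^L)_m\cong\HH_i(\Gamma,\Gamma^L)_m
\]
for all $i$ and all $L$. Moreover, $V_{i,m}=0$ unless $kd\leq i\leq(k+1)d$.
\end{prop}
\begin{proof}
The complex $\Cx((J^j)^L)$ lies in weights $[j\ell,(j+1)\ell]$, so it vanishes in weight $m$ unless $j=k$. Thus in weight $m$ the complex $\mathbf P\otimes_{\Pi^e}\Pi^L$ has a single block, and \eqref{eq:ss} has a single row. Both sides are therefore isomorphic to $\Hm_{i-kd}(\Cx((J^k)^L))_m$.

If $V_{i,m}\neq0$, let $\zeta$ be an eigenvalue of $t$ on it. By \eqref{eq:zeta}, $\HH_*(\Gamma,\Gamma^{K_\zeta})_m$ is nonzero in degrees $i$ and $i+1$. Hence $0\leq i-kd\leq d$.
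\end{proof}

\subsection{Critical weights}

\begin{prop}\label{prop:crit}
Let $m=k\ell\geq0$ be an integer, with $k\in\Z$.
\begin{enumerate}[(i)]
\item The space $\sHH_{i,m}(\Pi)$ has dimension $\rho_k$ for $i=k(d+2)-1$ and $i=k(d+2)$. It vanishes otherwise.
\item If $m\geq1$, then $V_{*,m}$ is concentrated in degree $kd$ and has dimension $f_k$. In particular, $\tr\Theta^m=(-1)^{kd}f_k$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Only the blocks $k-1$ and $k$ meet weight $m$. By Lemma \ref{lem:ends}, each has homology of dimension $f_k$ in this weight. These homologies lie in degrees $k(d+2)-1$ and $k(d+2)$, respectively. So it suffices to show that the connecting map between them has kernel of dimension $\rho_k$.

This kernel is the weight $m$ part of the kernel of
\[
\Pi\otimes_{\Pi^e}J^k\to Q\otimes_{\Pi^e}J^k,
\]
where $\Pi\to Q=\mathbf P_{-1}$ is an embedding into a projective bimodule. Any two such embeddings factor through each other, since $\Pi^e$ is selfinjective. We may therefore take $Q=\End_K(\Pi)=\Pi\otimes D\Pi$, with $\Pi$ embedded by left multiplication.

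Put $\alpha=\mu^k$ and identify $J^k$ with ${}_\alpha\Pi$. Then $Q\otimes_{\Pi^e}J^k\cong D\Pi\otimes_\Pi{}_\alpha\Pi\cong D\Pi$, where the last map is $\xi\otimes x\mapsto\xi\alpha^{-1}(x)$. The identity of $\Pi$ is $\sum_bb\otimes b^*$ for dual bases. So the class of $x$ is sent to the functional
\[
y\mapsto\tr\bigl(b\mapsto\alpha^{-1}(xb)y\bigr).
\]

By Lemma \ref{lem:ends}, the source has as basis in weight $m$ the $e_i$ fixed by $\alpha$. Take $x=e_i$. The functional vanishes on $\rad\Pi$, because the operator is then nilpotent. Its value at $e_j$ is $\tr(\alpha^{-1}\mid e_i\Pi e_j)$ if $e_j$ is fixed, and is zero otherwise. Hence the kernel has dimension $\rho_k$.

(ii) Apply Lemma \ref{lem:ends} to \eqref{eq:ss} with $L=K_\zeta$. It shows that $\HH_*(\Gamma,\Gamma^{K_\zeta})_m$ lies in degrees $kd$ and $kd+1$. This holds for every $\zeta$, so \eqref{eq:zeta} gives $V_{i,m}=0$ for $i\neq kd$. By Lemma \ref{lem:smooth}(i), it remains to compute $\tr\Theta^m$.

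Let $X_i$ be the unique object $e_iA(j)$ with $0\leq\lambda(X_i)<1$. By (F1) and Lemma \ref{lem:height}, we have $\Hom(X_i,X_j[r])=0$ for $r\neq0$. So the Euler form on these objects has the matrix $(\dim\Hom(X_i,X_j))$. This matrix is block triangular with respect to $\lambda$. Its block diagonal part is, up to transposition, the Cartan matrix of the algebra $B$ in Lemma \ref{lem:ends}, and that matrix is invertible.

Hence the classes $[X_i]$ form a basis of the rational Grothendieck group. The functor $(m)[-kd]$ preserves $\lambda$, so it sends $X_i$ to $X_{\pi^ki}$. Its trace is therefore $f_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
Part (i) is Proposition \ref{prop:noncrit} with $L=K_1$, combined with \eqref{eq:zeta}. Part (ii) is Proposition \ref{prop:crit}(i). The statements on cyclic homology follow from these and \eqref{eq:connes}.

For (iii), note that a minimal complete resolution is determined by any one of its syzygies. So Proposition \ref{prop:res} gives $\mathbf P_\bullet^\vee\cong\mathbf P_{d+1-\bullet}\langle-1\rangle$. We also have $D\Pi\cong J^{-1}\langle1\rangle$ and $\mathbf P_\bullet\otimes_\Pi J=\mathbf P_{\bullet+d+2}$. These give the dualities
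\[
\sHH^{i,m-1}(\Pi)\cong\sHH_{d+1-i,m}(\Pi),\qquad\sHH^{i,-m-1}(\Pi)\cong D\sHH_{i-d-2,m}(\Pi)
\]
for all $i,m\in\Z$; compare \cite{ES}. Since $\sHH^i=\HH^i$ for $i\geq1$, this proves (iii) for $i\geq1$. For weight $-1$ we use Proposition \ref{prop:crit}(i) with $k=0$.

The center $\HH^0(\Pi)$ has no negative weights, and self-duality gives $\HH^{0,m-1}(\Pi)\cong\Hm_{d+1}(\Cx(\Pi))_m$. For $0<m<\ell$ this is $\HH_{d+1,m}(\Pi)$. For $m>\ell$ both spaces vanish. For $m=\ell$ it has dimension $f_1$ by Lemma \ref{lem:ends}(ii). \qed

\section{Some traces and determinants}\label{sec:traces}

We now prove Proposition \ref{prop:euler}, so $K$ has characteristic zero. The first step is a form of the determinant formula of \cite[Section 5]{AS}.

\begin{proof}[Proof of Proposition \ref{prop:euler}]
Let $U(x)$ be the matrix with entry $x^{\ell_i}$ in position $(i,\pi i)$ and zeros elsewhere. We compute the graded Euler characteristics of the complexes $e_i\Gamma e_j$ in two ways. The definition of $\Gamma$ gives $(1-x\Theta)^{-1}C_A$, and Lemma \ref{lem:gamma} gives $\sum_k(-1)^{kd}U(x)^kC_\Pi(x)$. Hence
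\begin{equation}\label{eq:cartan}
C_\Pi(x)\,C_A^{-1}(1-x\Theta)=1-(-1)^dU(x).
\end{equation}

If $\pi^ki=i$, then $\ell_i+\ell_{\pi i}+\dots+\ell_{\pi^{k-1}i}=k\ell$ by Lemma \ref{lem:height}. So $\tr U(x)^k=f_kx^{k\ell}$, and $f_k=0$ unless $k\ell\in\Z$. Using Proposition \ref{prop:crit}(ii), we get
\[
\log\frac{\det C_\Pi(x)}{\det C_A}=\sum_{m\geq1}\frac{\tr\Theta^m}{m}x^m-\sum_{k\geq1}\frac{(-1)^{kd}f_k}{k}x^{k\ell}=\sum_{m\geq1}\frac{p_m}{m}x^m,
\]
with $p_m$ as in \eqref{eq:pa}. By Theorem \ref{thm:igusa}, the Euler characteristic of $\HC_{*,m}(\Pi)$ is $a_m$. Theorem \ref{thm:main} then gives $\rho_k=|a_m|$ for $m=k\ell\geq1$.

It remains to find $\rho_0=\nul C_\Pi(1)$. For a square polynomial matrix $G(x)$, we always have $\nul G(1)\leq\ord_{x=1}\det G(x)$. Equality holds for the right side of \eqref{eq:cartan}, because each cycle of $\pi$ gives a block with determinant of the form $1\pm x^j$. Nullity is subadditive on products, while the order is additive. So equality also holds for each factor on the left, and
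\[
\rho_0=\ord_{x=1}\det C_\Pi(x).
\]

By (F3) and Lemma \ref{lem:height}, $\Theta$ has finite order. Thus $\det C_\Pi(x)/\det C_A=\prod_\omega(1-\omega x)^{-n_\omega}$, a finite product over roots of unity with $n_\omega\in\Z$. It follows that $p_j=\sum_\omega n_\omega\omega^j$ is periodic in $j$. Let $H$ be a period. The $p_j$ are rational, so Galois conjugation gives $p_j=p_{\gcd(j,H)}$. Therefore $a_H=\frac1H\sum_{j=1}^Hp_j=n_1=-\rho_0$.
\end{proof}

\section{A computation of $\HC_*\Pi$, $\HH_*\Pi$ and $\HH^*\Pi$ for higher type $\mathbb{A}$ and for tensor products}\label{sec:comp}

We show that for the algebras in Theorem \ref{thm:closed}, each $V_{*,m}$ is concentrated in one degree. For higher type $\mathbb{A}$ we use a recursion in $d$. For Dynkin quivers we count cyclic words.

The spaces $V_{i,m}$ make sense for any algebra of finite global dimension and any integer $d$. Replacing $d$ by $d+c$ shifts $V_{*,m}$ by $cm$. For fixed $d$ they are derived invariants, since a standard derived equivalence induces a monoidal equivalence on bimodules that preserves $DA$ \cite{Ric91}. They also satisfy the K\"unneth formula for tensor products, with $d$ taken additively.

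\subsection{Stable Auslander algebras}
Let $A'=\underline{\End}_A(\Pi)$ be the stable $d$-Auslander algebra of $A$. It has global dimension at most $d+1$. The category $\U$ is equivalent to the category of graded projective $\Pi$-modules, via $e_iA(j)\mapsto e_i\Pi\langle-j\rangle$. By \cite[Section 4]{IO13}, there is a triangle equivalence $\stgr\Pi=\underline{\modu}\,\U\simeq\Db(\modu A')$. Put $\theta'=(A')^![d+1]$ and $V'_{i,m}=\HH_i(A',\theta'^{\,m})$.

\begin{prop}\label{prop:recursion}
If $k\geq0$ and $k\ell<m<(k+1)\ell$, then $V'_{i+2k+1,m}\cong V_{i,m}$ for all $i$.
\end{prop}
\begin{proof}
Let $\mathcal D$ be the dg category of right bounded complexes of finitely generated graded projective $\Pi$-modules with bounded homology. Let $\mathcal P$ be its subcategory of perfect complexes, and let $\mathcal S=\mathcal D/\mathcal P$ be the dg quotient \cite{Dri}. The homotopy category of $\mathcal S$ is $\stgr\Pi$ \cite{Ric89}.

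The shift $F=\langle-m\rangle$ is an automorphism of all three dg categories. We write $\HH_*(\mathcal D,F)$ for Hochschild homology with coefficients in the bimodule $\mathcal D(-,F-)$, and similarly for $\mathcal P$ and $\mathcal S$. By Morita invariance, each can be computed on any set of objects that generates the category as a thick subcategory.

The dg quotient comes with a triangle of bimodules $\mathcal D\Lt_{\mathcal P}\mathcal D\to\mathcal D\to\mathcal S\to$, and it satisfies $\mathcal S\Lt_{\mathcal D}\mathcal S\simeq\mathcal S$. Twisting by $F$ and taking Hochschild homology gives a version of Keller's localization sequence \cite{Kel99}:
\[
\cdots\to\HH_{i+1}(\mathcal D,F)\to\HH_{i+1}(\mathcal S,F)\to\HH_i(\mathcal P,F)\to\HH_i(\mathcal D,F)\to\cdots.
\]
We identify its terms.

The category $\mathcal D$ is generated by the simple tops $S_X$ of the indecomposable objects $X\in\U$. The minimal resolution of $S_X$ involves only objects $Y$ with $\lambda(Y)\leq\lambda(X)$. So $\mathcal D(S_X,S_Y)$ is acyclic if $\lambda(Y)>\lambda(X)$. The Hochschild complex is built from the complexes
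\[
\mathcal D(S_{X_r},S_{X_0(m)})\otimes\mathcal D(S_{X_{r-1}},S_{X_r})\otimes\cdots\otimes\mathcal D(S_{X_0},S_{X_1}).
\]
Since $\lambda(X_0(m))>\lambda(X_0)$, each has an acyclic factor. Hence $\HH_*(\mathcal D,F)=0$.

The category $\mathcal P$ is generated by the modules $e_i\Pi\langle j\rangle$. On these objects, the Hochschild complex is the weight $m$ part of the Hochschild complex of $\Pi$ relative to $\bigoplus_iKe_i$, with coefficients in $\Pi^R$. The power of $z$ records the shift $j$ of the source of the coefficient morphism. By Proposition \ref{prop:noncrit} and \eqref{eq:R}, we get $\HH_{i+2k}(\mathcal P,F)\cong V_{i,m}$.

The category $\mathcal S$ is generated by a tilting object $T$ with $\mathcal S(T,T)\simeq A'$. So $\HH_*(\mathcal S,F)\cong\HH_*(A',Y)$ for $Y=\mathcal S(T,FT)$. The equivalence $\mathcal S(T,-)$ carries $F$ to $-\Lt_{A'}Y$. By (F5) and the uniqueness of Serre functors, it also carries $F$ to $-\Lt_{A'}\theta'^{\,m}$.

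Thus tensoring with $Y\Lt_{A'}\theta'^{\,-m}$ is isomorphic to the identity as a $K$-linear functor. Evaluating on $A'$ and its endomorphisms shows that the homology of this complex is the bimodule $A'$ in degree $0$. Hence $Y\cong\theta'^{\,m}$ and $\HH_i(\mathcal S,F)\cong V'_{i,m}$. The long exact sequence now gives the result.
\end{proof}

\subsection{Higher type $\mathbb{A}$}
We use the following facts from \cite{Iya}, \cite{IO11} and \cite[Section 3]{HI}. For $1\leq d\leq h-2$, the stable $d$-Auslander algebra of $A(d,h)$ is $A(d+1,h)$, and $A(h-1,h)=K$. The vertices of $A(d,h)$ are the tuples in $\mathbb{N}^{d+1}$ with sum $h-d-1$. The permutation $\pi$ rotates the coordinates by one step. The $d$-cluster tilting module has $\binom h{d+1}$ summands, so $\ell=h/(d+1)$.

\begin{prop}\label{prop:pureA}
Let $A=A(d,h)$ with $1\leq d\leq h-1$, in any characteristic. Let $m\geq1$, $g=\gcd(m,h)$ and $q=h/g$. Then $V_{*,m}$ is concentrated in degree $\delta(m)=\sum_{j=1}^d\kappa(jm/h)$, and it has dimension $\binom{g-1}{\lfloor d/q\rfloor}$.
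\end{prop}
\begin{proof}
We use descending induction on $d$. The weight $m$ is critical exactly when $q\mid d+1$.

Suppose first that $q\mid d+1$, and put $k=m(d+1)/h$. Pairing $j$ with $d+1-j$ shows that $\delta(m)=kd$. If $d=h-1$, then $A=K$, $\theta=K[d]$ and $k=m$, so the claim is clear.

Otherwise, Proposition \ref{prop:crit}(ii) shows that $V_{*,m}$ lies in degree $kd$ and has dimension $f_k$. Since $k/(d+1)=m/h$, rotation by $k$ steps has order $q$. So a fixed vertex is given by $(d+1)/q$ non-negative integers with sum $(h-d-1)/q$. Hence
\[
f_k=\binom{g-1}{(d+1)/q-1}=\binom{g-1}{\lfloor d/q\rfloor}.
\]

Now suppose that $q\nmid d+1$, so that $d\leq h-2$. Put $k=\lfloor m(d+1)/h\rfloor$. Then $2k+1=\kappa((d+1)m/h)$ and $\lfloor(d+1)/q\rfloor=\lfloor d/q\rfloor$. The claim follows from the claim for $A(d+1,h)$ by Proposition \ref{prop:recursion}.
\end{proof}

\subsection{Dynkin quivers}

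\begin{prop}\label{prop:pureADE}
Let $A$ be a Dynkin quiver algebra in characteristic zero, and let $d=1$. For $m\geq1$, the space $V_{*,m}$ is concentrated in the degree $\delta(m)$ defined in the introduction.
\end{prop}
\begin{proof}
Here $\ell=h/2$. By Propositions \ref{prop:noncrit} and \ref{prop:crit}, $V_{*,m}$ lies in degrees $\lfloor2m/h\rfloor$ and $\lceil2m/h\rceil$. Its Euler characteristic is $\tr\Theta^m$. So it suffices to prove concentration in \emph{some} degree, a property preserved by derived equivalences and tensor products.

Type $\mathbb{A}$ is covered by Proposition \ref{prop:pureA}. The algebras $K\mathbb{E}_6$ and $K\mathbb{E}_8$ are derived equivalent to $K\mathbb{A}_2\otimes K\mathbb{A}_3$ and $K\mathbb{A}_2\otimes K\mathbb{A}_4$, respectively \cite{Lad,KLM}. This leaves $\mathbb{D}_n$ and $\mathbb{E}_7$.

We have $e_iA(h)\cong e_iA[2]$ for all $i$. An automorphism of the path algebra of a tree that fixes the vertices is inner, so $\theta^h\cong A[2]$ as bimodules. Hence $V_{i+2,m+h}\cong V_{i,m}$. By Lemma \ref{lem:smooth}(ii), we also have $V_{2-i,h-m}\cong DV_{i,m}$ for $0<m<h$. Critical weights are already settled, so we may assume that $0<m<h/2$. Then $\dim V_{0,m}-\dim V_{1,m}=\tr\Theta^m$, and it is enough to show that
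\begin{equation}\label{eq:bound}
\dim V_{0,m}\leq\max(0,\tr\Theta^m).
\end{equation}

\emph{A spanning set.} We have $V_{0,m}=\Pi_m/[A,\Pi_m]$, where $\Pi$ has its usual presentation with the reversed arrows in weight $1$ \cite{CB}. Orient every arrow towards the branch vertex $0$. Write the arrows of an arm as $\beta_i\colon i\to i-1$, and compose from left to right. The relations on the arm are $\beta_i\beta_i^*=\beta_{i+1}^*\beta_{i+1}$, where the right side is zero at the tip.

Let $x,y,z$ be the loops $\beta_1^*\beta_1$ of the three arms. Then
\[
x+y+z=0,\qquad x^{n_1}=y^{n_2}=z^{n_3}=0,
\]
where $(n_1,n_2,n_3)$ is $(2,2,n-2)$ for $\mathbb{D}_n$ and $(2,3,4)$ for $\mathbb{E}_7$.

By the arm relations, a nontrivial closed path at a vertex $i\neq0$ can be rewritten to begin with $\beta_i$. Modulo $[A,\Pi_m]$, we may move this arrow to the end and obtain a closed path at $i-1$. Closed paths at $0$ are words in $x,y,z$. So $V_{0,m}$ is spanned by the words of length $m$ in $x$ and $y$, and $t$ rotates these words. Moving arrows the other way gives
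\[
(\beta_1^*\beta_1)^m\equiv(\beta_1\beta_1^*)^m=(\beta_2^*\beta_2)^m\equiv\cdots\equiv0,
\]
so $x^m=y^m=z^m=0$ in $V_{0,m}$.

Call a word in $x,y$ \emph{admissible} if it is not constant and no rotation of it contains $x^{n_1}$ or $y^{n_2}$. The admissible words span $V_{0,m}$. Substituting $z=-x-y$ in $z^m=0$ and in $wz^{n_3}=0$ gives the following relations.
\begin{quote}
$(\ast)$ For each word $w$ of length $\max(m-n_3,0)$, the admissible words of length $m$ that begin with $w$ sum to zero.
\end{quote}

\emph{Type $\mathbb{D}_n$.} The Coxeter polynomial is $(X+1)(X^{n-1}+1)$, so $\tr\Theta^m=(-1)^m$ for $0<m<n-1$. For odd $m$ there is no admissible word. For even $m$ there are two, and their sum is zero. This proves \eqref{eq:bound}.

\emph{Type $\mathbb{E}_7$.} The Coxeter polynomial is $(X+1)(X^6-X^3+1)$. So for $m=1,\dots,8$ the traces are
\[
-1,\ 1,\ 2,\ 1,\ -1,\ -2,\ -1,\ 1.
\]
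Admissible words are rotations of products of $xy$ and $xyy$. For $m=1,2,3,4$ there are $0,2,3,2$ of them, and their sum is zero. This gives the bounds $0,1,2,1$. We treat the other weights one at a time.
\begin{itemize}
\item For $m=5$ we have the rotations of $v=xyxyy$. Taking $w=x$ in $(\ast)$ gives $t^{-2}v=-v$. Since $t^5=1$, we get $v=0$.
\item For $m=6$ we have the rotations of $(xy)^3$ and $(xyy)^2$. Taking $w=yy$ kills the second class of words, and then $w=xy$ kills the first.
\item For $m=7$ we have the rotations of $xyxyxyy$. Exactly one begins with $w=xyy$, so all vanish.
\item For $m=8$ we have the rotations of $(xy)^4$ and $v=xyyxyyxy$. Taking $w=xyyx$ gives $t^{-3}v=-v$. Since $t^8=1$, we get $tv=-v$. Taking $w=xyxy$ shows that $(xy)^4$ is a multiple of $v$. So the dimension is at most $1$.
\end{itemize}
This proves \eqref{eq:bound} in all cases.
\end{proof}

\subsection{The closed formulas}\label{sec:closed}

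\begin{proof}[Proof of Theorem \ref{thm:closed}]
Derived invariance and the K\"unneth formula, with Propositions \ref{prop:pureA} and \ref{prop:pureADE}, show that $V_{*,m}$ is concentrated in degree $\delta(m)=\sum_j\delta_j(m)+cm$. Taking Euler characteristics gives the formula for $\tr\Theta^m$. Put $k=\lfloor m/\ell\rfloor$.

If $m$ is not critical, Theorem \ref{thm:main} shows that $\HC_{*,m}(\Pi)$ lies in degree $\delta(m)+2k=\iota(m)$.

Suppose that $m$ is critical. If $V_{*,m}\neq0$, then $\delta(m)=kd$ by Proposition \ref{prop:crit}(ii), and $\HC_{*,m}(\Pi)$ lies in degree $kd+2k-1=\iota(m)$. If $V_{*,m}=0$, then $\rho_k\leq f_k=0$, so $\HC_{*,m}(\Pi)=0$.

In every case the dimension is $|a_m|$ by Proposition \ref{prop:euler}. The Hochschild homology follows from \eqref{eq:connes}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:typeA}]
The formula for $\iota$ holds because $m/\ell=(d+1)m/h$. Let $q=h/g$ and $b=b(g)=\lfloor(d+1)/q\rfloor$. The number $\kappa(jm/h)$ is even exactly when $q\mid j$. So Proposition \ref{prop:pureA} gives
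\[
\tr\Theta^m=(-1)^{d-\lfloor d/q\rfloor}\binom{g-1}{\lfloor d/q\rfloor}.
\]
If $m$ is not critical, then $\lfloor d/q\rfloor=b$. If $m$ is critical, then $\lfloor d/q\rfloor=b-1$ and $\ell=g/b$, and we have $(\ell-1)\binom{g-1}{b-1}=\binom{g-1}{b}$.

In both cases $p_m=(-1)^{d+b}\binom{g-1}{b}$. This depends only on $\gcd(m,h)$, so $a_m=\frac1g\sum_{e\mid g}\varphi(g/e)p_e$, which is the stated formula.
\end{proof}

\begin{remark}\label{rem:impure}
Concentration in one degree fails for general $A$. Let $A$ be a canonical algebra of type $(2,2,2,2)$ in characteristic zero. It is $2$-representation finite \cite{IO13}, and its Coxeter polynomial is $(X-1)^2(X+1)^4$. Hence $\tr\Theta=2$.

We have $V_{i,1}\cong\HH^{2-i}(A)$, so $V_{2,1}=K$, and the Euler characteristic forces $V_{0,1}\neq0$. Here $\ell>1$, and $t=1$ in weight $1$. Theorem \ref{thm:main} therefore shows that $\HC_{0,1}(\Pi)$ and $\HC_{2,1}(\Pi)$ are both nonzero.
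\end{remark}

\end{document}
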